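\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Stable Market Segmentations for Arbitrary Value Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist prices optimally in each segment of a market, and a segmentation is stable if every change in consumers' payoffs is opposed by one of its segments. For finitely many values, Haghpanah and Siegel showed that stability is equivalent to efficiency and saturation, and that stable segmentations exist. We determine what happens for every distribution of values and every measurable segmentation. Neither conclusion survives as stated. A segmentation is stable if and only if it is efficient and saturated and its prices are well-ordered. A stable segmentation exists if and only if the lowest value is positive and the distribution has positive lower density there. When this condition holds and the mean value is finite, some stable segmentation has finitely many segments and maximizes average consumer surplus among all segmentations.
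\end{abstract}

\section{Introduction}

When consumers have a say in how their data are used, they also have a say in how a seller groups them. A consumer gains from being pooled with others whose values are lower, so consumers disagree about which grouping is best. \citet{HS22} proposed a way to predict the outcome. They call a segmentation \emph{stable} if every alternative that changes consumers' payoffs meets an objection from one of its segments.

Their main theorem concerns a monopolist who faces finitely many values. It says that a segmentation is stable exactly when, after segments with a common price are merged, it is \emph{efficient} and \emph{saturated}: everyone buys, and no segment can admit consumers who pay more without its price rising. They deduce that stable segmentations exist and that one of them maximizes average consumer surplus. The proofs are inductions over the finite set of values, so they leave out even linear demand. Which segmentations are stable in a general market, and which markets have one?

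We answer both questions with no assumption on the distribution of values. The distribution may have atoms, gaps, a singular part, or an infinite mean, and a segmentation may have a continuum of segments.

Our first result (Theorem~\ref{thm:char}) is that a segmentation is stable if and only if it is efficient, saturated, and \emph{well-ordered}. The last property says that the prices contain no infinite decreasing sequence. It is automatic with finitely many values, and in general it does not follow from the other two. If prices descend forever, then a few members of each segment can be offered a lower price by pooling them with consumers further down the sequence. None of these segments is then united against the change. In particular, a stable segmentation uses only countably many prices.

Our second result (Theorem~\ref{thm:exist}) is that a stable segmentation exists if and only if the distribution $F$ and its lowest value $\underline v$ satisfy
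\begin{equation}\label{eq:star}
\underline v>0
\qquad\text{and}\qquad
\liminf_{q\downarrow\underline v}\frac{F[\underline v,q)}{q-\underline v}>0. \tag{$*$}
\end{equation}
Existence thus depends only on the bottom of the distribution. Uniform values on $(\varepsilon,1)$ admit a stable segmentation for every $\varepsilon\in(0,1)$. Uniform values on $(0,1)$ admit none, and neither do exponential or lognormal values. Moreover, under \eqref{eq:star} and a finite mean, stability costs consumers nothing on average: a stable segmentation with \emph{finitely many} segments attains the largest average consumer surplus of any segmentation.

The difficult part is the sufficiency of \eqref{eq:star}. The natural procedure builds saturated segments from the bottom up. But it can stop at a value where the density vanishes, or produce ever smaller segments that never get past some value. We show that each segment leaves an interval of choices for where the next one starts, and that a suitable rule for this choice avoids both problems. A final exchange of consumers among the segments makes the procedure end.

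Section~\ref{sec:model} sets up the model. Section~\ref{sec:stable} states and proves the results, and Section~\ref{sec:conclusion} concludes.

\subsection{Related literature}

The closest work is \citet{HS22}, from which we take the notions of objection, stability, efficiency, and saturation. Our arguments for the necessity of efficiency and saturation adapt theirs, and our sufficiency argument is a transfinite version of their induction. They also note that, in their model, it is enough for a segmentation to block those segmentations that block it. We prove this for general markets. A later draft \citep{HS23} adds an equivalent concept, the weakened core, which we do not study.

\citet{BBM15} characterize the surplus pairs that segmentation can generate, including with a continuum of values. The upper bound on consumer surplus that we attain is theirs. So is the idea of forming a segment from the lowest consumers and a proportional share of the others. Their problem involves no stability requirement. \citet{KLLY26} study consumers who move between segments non-cooperatively, and \citet{AGB24} characterize redistributive segmentations through a different notion of saturation. Both assume finitely many values. The partition in Example~\ref{ex:dyadic} arises as a disclosure equilibrium in \citet{ALV23}.

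Condition \eqref{eq:star} says that the lowest value exceeds cost and that inverse demand is Lipschitz there. \citet{GSW86} use this hypothesis in the durable-goods monopoly problem, where it makes the market clear in finitely many periods. We do not use their results. Our way of choosing starting points is related to Riesz's rising sun argument.

\section{Model}\label{sec:model}

Consumers are the points of a probability space $(\Omega,\mu)$. Each wants one unit of a good that the seller produces at no cost. Values are given by a measurable function $v:\Omega\to(0,\infty)$ with distribution $F$. Let $\underline v\ge0$ be the infimum of the support of $F$, and let
\[
\Pi=\sup_{q>0}\,qF[q,\infty)\in(0,\infty]
\]
be the uniform monopoly profit. Statements about consumers and segments hold up to null sets.

Groups of consumers can be divided at random: for every random variable $X$ on $\Omega$ there is a uniform random variable on $[0,1]$ that is independent of $X$.\footnote{This places no restriction on $F$. Take $\Omega=(0,\infty)\times[0,1]^I$ with $I$ uncountable and the product measure. Every random variable then depends on only countably many coordinates.}

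A \emph{coalition} is a measurable set $C\subseteq\Omega$. A price is \emph{optimal} for $C$ if it maximizes $q\,\mu(C\cap\{v\ge q\})$ over $q>0$. A \emph{segmentation} $S$ consists of a measurable map $\sigma$ from $\Omega$ to a standard Borel space of \emph{labels}, and a measurable price $p(\ell)>0$ for each label $\ell$. We require that $p(\ell)$ maximize $qF_\ell[q,\infty)$, where $F_\ell$ is the distribution of $v$ conditional on $\sigma=\ell$. The consumers with label $\ell$ form a \emph{segment}. A consumer faces the price $P=p(\sigma)$ and obtains surplus $CS(S)=\max\{v-P,0\}$.

We use two consequences of optimality. First, because optimal revenue is positive,
\begin{equation}\label{eq:bottom}
F_\ell[p(\ell),q)>0\qquad\text{for every }q>p(\ell),
\end{equation}
since otherwise $q$ would earn more than $p(\ell)$. Second, the optimality constraints are linear in the distribution, so each price $p$ is optimal for the coalition $C_p=\{P=p\}$. The coalitions $C_p$ make up what \citet{HS22} call the induced canonical segmentation.

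\section{Stable Segmentations}\label{sec:stable}

The following definitions reduce to those of \citet{HS22} when there are finitely many segments.

\begin{definition}[Objection and blocking]
Segment $\ell$ of $S$ objects to a segmentation $S'$ if, conditional on $\sigma=\ell$, we have $CS(S)\ge CS(S')$ with probability one and $CS(S)>CS(S')$ with positive probability. Segmentation $S$ blocks $S'$ if the set of objecting labels has positive probability.
\end{definition}

\begin{definition}[Stability]
A segmentation $S$ is stable if it blocks every segmentation $S'$ for which $\mu(CS(S)\ne CS(S'))>0$.
\end{definition}

\subsection{Characterization of Stable Segmentations}

A segmentation is \emph{efficient} if $v\ge P$. It is \emph{saturated} if, whenever $p<p'$ and $C_p$ has positive measure, there is no set $D\subseteq C_{p'}$ of positive measure such that $p$ is optimal for $C_p\cup D$. The new property is the following.

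\begin{definition}[Well-ordering]
A segmentation is well-ordered if $P$ takes its values in a set $\mathcal P\subset(0,\infty)$ that contains no infinite strictly decreasing sequence.
\end{definition}

Such a set is countable, so we may assume that $\mu(C_p)>0$ for all $p\in\mathcal P$. It has a least element, and each $p\in\mathcal P$ that is not its greatest element has a successor $p^+$ in $\mathcal P$.

We first give a test for saturation. Fix a price $p$. For a coalition $C$ whose values are all at least $p$, let
\[
g_C(q)=\frac{\mu(C\cap\{v<q\})}{1/p-1/q},\qquad q>p.
\]
Rearranging the comparison between the revenues from $p$ and $q$ shows that
\begin{equation}\label{eq:opt}
p\text{ is optimal for }C
\quad\Longleftrightarrow\quad
g_C(q)\ge p\,\mu(C)\text{ for all }q>p.
\end{equation}

\begin{lemma}\label{lem:sat}
An efficient and well-ordered segmentation is saturated if and only if every $p\in\mathcal P$ that has a successor satisfies
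\begin{equation}\label{eq:sat}
\inf_{p<q\le p^+}g_{C_p}(q)=p\,\mu(C_p).
\end{equation}
If \eqref{eq:sat} fails at $p$, then there are $x>p^+$ and $\varepsilon>0$ such that $p$ is optimal for $C_p\cup D$ whenever $D\subseteq C_{p^+}\cap\{v<x\}$ and $\mu(D)\le\varepsilon$.
\end{lemma}

\begin{proof}
Write $C=C_p$. Consumers who pay more than $p$ have values of at least $p^+$. Adding a positive measure of them to $C$ raises $p\mu(C)$ and leaves $g_C$ unchanged on $(p,p^+]$. If \eqref{eq:sat} holds, then $p$ ceases to be optimal by \eqref{eq:opt}.

If \eqref{eq:sat} fails, the infimum exceeds $p(\mu(C)+\varepsilon)$ for some $\varepsilon>0$. The numerator of $g_C$ is nondecreasing and its denominator is continuous, so $g_C\ge p(\mu(C)+\varepsilon)$ on $(p,x]$ for some $x>p^+$. Take $D$ as in the statement. For $q\le x$ we have $g_{C\cup D}(q)\ge g_C(q)\ge p\mu(C\cup D)$. For $q>x$,
\[
g_{C\cup D}(q)=g_C(q)+\frac{\mu(D)}{1/p-1/q}\ge p\mu(C)+p\mu(D).
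\]
So $p$ is optimal for $C\cup D$. By \eqref{eq:bottom}, $D$ can have positive measure, so saturation fails.
\end{proof}

We can now state the characterization.

\begin{theorem}\label{thm:char}
For any distribution $F$ and any segmentation $S$, the following are equivalent:
\begin{enumerate}
\item[(a)] $S$ is stable.
\item[(b)] $S$ blocks every segmentation that blocks $S$.
\item[(c)] $S$ is efficient, saturated, and well-ordered.
\end{enumerate}
\end{theorem}

\begin{proof}
A segmentation that blocks $S$ changes the surplus of a positive measure of consumers, so (a) implies (b).

To show that (b) implies (c), we suppose that one of the three properties fails and construct a segmentation $S'$ that blocks $S$ but is not blocked by it. Each construction selects a set $A$ of labels. Consumers with labels outside $A$ keep their prices. We form new segments that object to $S$ and in which a positive fraction of \emph{each} segment in $A$ strictly gains. Any consumer with a label in $A$ who is left over is placed in a segment consisting of her own value and is charged that value. No segment of $S$ then objects to $S'$. Below, $U,U',U''$ are independent uniform variables that are independent of $(v,\sigma)$.

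\emph{Efficiency.} If $\mu(v<P)>0$, there are rationals $0<x<M$ such that
\[
A=\{\ell: x<p(\ell)<M,\ F_\ell(0,x)>0\}
\]
has positive probability. Let
\[
H=\{\sigma\in A,\ v<x\},\qquad G=\{\sigma\in A,\ P\le v<M,\ U<\delta\}.
\]
By \eqref{eq:bottom}, $G$ contains a positive fraction of each segment in $A$. The coalition $H\cup G$ has an optimal price, because its values are bounded and revenue is upper semicontinuous. Prices of at least $x$ earn at most $M\delta$, while some lower price earns a positive amount from $H$ alone. For small $\delta>0$ the optimal price is therefore below $x$. The members of $G$ strictly gain, and those of $H$ had zero surplus in $S$. So $H\cup G$ is the required segment.

\emph{Well-ordering.} Suppose that $S$ is efficient but not well-ordered. The support of the distribution of $P$ then contains a strictly decreasing sequence. Separating its terms, we obtain positive numbers $x_0>x_1>\cdots$ such that
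\[
A_k=\{\ell:x_k\le p(\ell)<x_{k-1}\}
\]
has positive probability for every $k\ge1$. Let $A=\bigcup_kA_k$. Let
\[
L=\{F_\sigma(0,v)+U'F_\sigma(\{v\})<1/2\}
\]
be the set of consumers in the lower half of their own segment, with ties broken at random. For $0<\delta_k<1/2$, define the pairwise disjoint sets
\[
H_k=L\cap\{\sigma\in A_{k+1},\ U>1/2\},\qquad
G_k=\{\sigma\in A_k,\ v<x_{k-1},\ U<\delta_k\}.
\]
By \eqref{eq:bottom}, $G_k$ contains a positive fraction of each segment in $A_k$.

Give each member of $H_k$ the new label $(k,\sigma)$. Give each member of $G_k$ the label $(k,\ell)$, where $\ell$ is drawn, using $U''$, from the distribution of $\sigma$ conditional on $A_{k+1}$. Up to scale, segment $(k,\ell)$ consists of the lower half of $F_\ell$, which has mass $1/2$, together with a mass
\[
\varepsilon_k=2\mu(G_k)/\mu(\sigma\in A_{k+1})
\]
of consumers with values in $[x_k,x_{k-1})$. Choose $\delta_k$ so that $\varepsilon_k\le x_{k+1}/(2x_{k-1})$.

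We claim that $p=p(\ell)$ is optimal for this segment. All its members buy at $p$, which earns $p(1/2+\varepsilon_k)$. A price $q>p$ with $F_\ell[q,\infty)>1/2$ earns at most
\[
qF_\ell[q,\infty)-q(1/2-\varepsilon_k)\le p-p(1/2-\varepsilon_k)=p(1/2+\varepsilon_k).
\]
Any other price $q>p$ sells only to members of $G_k$ and earns at most $x_{k-1}\varepsilon_k\le p/2$. This proves the claim. The members of $H_k$ keep their prices and those of $G_k$ strictly gain, as required.

\emph{Saturation.} Suppose that $S$ is efficient and well-ordered but not saturated. Take $p,x,\varepsilon$ from Lemma~\ref{lem:sat}, and let $A$ be the set of labels with price $p^+$. By \eqref{eq:bottom}, the set $D=\{P=p^+,\ v<x,\ U<\varepsilon\}$ contains a positive fraction of each segment in $A$. The coalition $C_p\cup D$ with price $p$ is the required segment.

It remains to show that (c) implies (a). Let $S'$, with prices $P'$, be a segmentation that $S$ does not block. We prove by transfinite induction that, for each $p\in\mathcal P$, the consumers in $C_p$ have the same surplus in $S'$ as in $S$, and that if $p$ has a successor, then
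\begin{equation}\label{eq:ind}
P'=p\text{ on }C_p
\qquad\text{and}\qquad
P'>p\text{ on }\{P>p\}.
\end{equation}
Suppose this holds for all prices in $\mathcal P$ below $p$. There are countably many of them, so up to a null set
\[
\{P\ge p\}=\{P'>p'\text{ for every }p'\in\mathcal P\text{ with }p'<p\}.
\]
This set is thus a union of segments of $S'$. By efficiency its values are at least $p$, so \eqref{eq:bottom} gives $P'\ge p$ on it. Hence nobody in $C_p$ gains from $S'$. Nobody in $C_p$ loses either, since otherwise $S$ would block $S'$.

Suppose that $p$ has a successor, and let $C'=\{P'=p\}$. By what we have just shown,
\[
C'=(C_p\setminus E)\cup D
\quad\text{for some }E\subseteq C_p\cap\{v=p\}\text{ and }D\subseteq\{P>p\}.
\]
Values in $D$ are at least $p^+$, and $p$ is optimal for $C'$. So for $p<q\le p^+$,
\[
p\mu(C')\le g_{C'}(q)\le g_{C_p}(q)-\frac{\mu(E)}{1/p-1/p^+}.
\]
Taking the infimum over $q$ and using \eqref{eq:sat} gives
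\[
p\,\mu(D)+\left(\frac1{1/p-1/p^+}-p\right)\mu(E)\le0.
\]
Both coefficients are positive, so $D$ and $E$ are null. This proves \eqref{eq:ind} and completes the induction.
\end{proof}

A finite segmentation is always well-ordered. If the mean is finite, the theorem also holds when only finite segmentations are allowed, including as deviations. Indeed, the leftover consumers in the proof can then be pooled in one segment, which has an optimal price. The theorem of \citet{HS22} is the special case of finitely many values.

The next example shows that well-ordering cannot be dropped.

\begin{example}\label{ex:dyadic}
Values are uniform on $(0,1)$. For each $a\in\{\frac12,\frac14,\frac18,\ldots\}$, the consumers with values in $[a,2a)$ form a segment with price $a$.
\end{example}

The segment with price $a$ has measure $a$. It satisfies $g(q)=aq$ for $a<q\le2a$ and $g(q)>a^2$ for larger $q$. So $a$ is optimal and \eqref{eq:sat} holds. By the first paragraph of the proof of Lemma~\ref{lem:sat}, this efficient segmentation is saturated. It is not well-ordered, so it is not stable. If we delete the consumers with values below $2^{-n}$, the remaining segments form a stable segmentation of the remaining market. Notice also that each segment has a unique optimal price. With finitely many values, saturation instead requires a tie between two prices.

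\subsection{Existence of Stable Segmentations}

The failure in Example~\ref{ex:dyadic} cannot be repaired by choosing another segmentation.

\begin{theorem}\label{thm:exist}
A stable segmentation exists if and only if \eqref{eq:star} holds. If \eqref{eq:star} holds and $\Pi<\infty$, then there is a stable segmentation that has finitely many segments and gives the seller profit $\Pi$. If the mean value is finite, this segmentation maximizes average consumer surplus among all segmentations.
\end{theorem}

The last claim follows from the preceding one. A finite mean implies $\Pi<\infty$. The seller earns at least $\Pi$ in any segmentation, so average consumer surplus is at most $\int v\,d\mu-\Pi$, and an efficient segmentation with profit $\Pi$ attains this bound. The condition $\Pi<\infty$ is needed for finiteness, since any finite segmentation yields a finite profit.

Necessity of \eqref{eq:star} is short. By Theorem~\ref{thm:char}, a stable segmentation has a lowest price $p>0$ with $\mu(C_p)>0$. Efficiency and \eqref{eq:bottom} give $p=\underline v$. Then \eqref{eq:opt} gives $F[p,q)\ge\mu(C_p)(q-p)/q$ for all $q>p$, which implies \eqref{eq:star}.

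The rest of this section proves sufficiency. It is convenient to rank consumers by value and to work with reciprocal values.

A \emph{market} is a bounded interval $[t,N)$ of \emph{ranks}, with Lebesgue measure, together with a positive, nonincreasing, right-continuous function $y$ on it. Rank $s$ has value $1/y(s)$. When $\underline v>0$, the distribution $F$ is the market on $[0,1)$ in which $1/y$ is the right-continuous quantile function.

A \emph{part} of a market holds a fraction $w(s)\in[0,1]$ of each rank $s$. We call $w$ its \emph{weight} and $T(s)=\int_s^Nw$ its \emph{tail}. Its monopoly profit is $\sup_sT(s)/y(s)$. In particular, if $T\le ry$ with equality at $t$, then the price $1/y(t)$ is optimal and earns $r$. All our weights are right-continuous step functions. A nonzero part is then itself a market, once we delete the ranks it does not hold and reparametrize the others by mass. We often continue to name its consumers by their old ranks. Any division of $F$ into countably many parts can be realized by coalitions, using a uniform variable independent of $v$.

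For a market with monopoly profit $\Pi$, define its \emph{slack} by
\[
d(s)=y(s)-\frac{N-s}{\Pi}\ge0,
\]
where $1/\infty=0$. Multiplying all masses by a constant does not change any consumer's slack. Both $y$ and $d$ are lower semicontinuous. Let $t^*$ be the first zero of $d$, or $t^*=N$ if there is none. Then $d$ is bounded away from zero on compact subsets of $[t,t^*)$. If $t^*=t$, the lowest value is an optimal price, and we call the market \emph{efficient}.

Define the \emph{capacity} of the market by
\[
r=\inf_{s>t}h(t,s),
\qquad\text{where}\qquad
h(t,s)=\frac{s-t}{y(t)-y(s)}\in(0,\infty].
\]
Call a rank $a$ \emph{regular} if $\liminf_{s\downarrow a}h(a,s)>0$. Since $y$ is bounded, capacity is positive exactly when the lowest rank is regular. Regularity is unaffected by passing to a part that holds that rank. Condition \eqref{eq:star} implies that $F$ has positive capacity, because $s\ge F[\underline v,1/y(s))$.

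Regular ranks can be found by minimization. Suppose that $a<b$, $c>0$, and
\begin{equation}\label{eq:select}
c\,\bigl(y(a)-y(b)\bigr)<b-a.
\end{equation}
Then $s+cy(s)$ attains its minimum over $[a,b]$, and any minimizer $a'$ is smaller than $b$. We have $h(a',s)\ge c$ for $s\in(a',b]$, so $a'$ is regular. As \eqref{eq:select} holds for small $c$, every nondegenerate interval contains a regular rank.

We build the segmentation one saturated segment at a time.

\begin{definition}[Step]
In a market with capacity $r>0$, a step to $t'\in(t,N)$ is a division into two parts, the segment and the remainder, such that:
\begin{enumerate}
\item the remainder has zero weight on $[t,t')$, positive weight on $[t',N)$, and monopoly profit $\Pi-r$;
\item the price $1/y(t)$ is optimal for the segment and earns $r$;
\item $r=\inf_{t<s\le t'}h(t,s)$.
\end{enumerate}
\end{definition}

The third property gives \eqref{eq:sat} for the segment, with $p=1/y(t)$ and $p^+=1/y(t')$. To see this, note that it forces $p^+>p$, and that $g(1/y(s))\le h(t,s)$ whenever $s\le t'$ and $y(s)<y(t)$.

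Consider a sequence of steps, each applied to the previous remainder. If the sequence is finite and its last remainder is efficient, we make that remainder the last segment. By Lemma~\ref{lem:sat} and Theorem~\ref{thm:char}, the resulting segmentation is stable, and its profit is $\Pi$. An infinite sequence that exhausts the market also yields a stable segmentation.

The next lemma provides an interval of possible steps whose length is proportional to capacity.

\begin{lemma}\label{lem:step}
Suppose that $r>0$ and $t^*>t$. Then $r<\Pi$. Let $\gamma=1-r/\Pi$ and $\tau=t+rd(t)/\gamma$. Then $\tau\le t^*$ and $\tau<N$, and the following hold.
\begin{enumerate}
\item[(a)] If $\tau=t^*$, there is a step whose remainder is efficient.
\item[(b)] Suppose that $\tau<u\le t^*$, $u<N$, and $0<\kappa\le d$ on $[t,u)$. Then every $t'\in[\tau-r\kappa/2,\tau]$ satisfies $t'\ge t+r\kappa/2$, and there is a step to $t'$ whose remainder has weight
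\[
\gamma\,\frac{u-\tau}{u-t'}\ \text{ on }[t',u),
\qquad
\gamma\ \text{ on }[u,N).
\]
The slack of the remainder is at least $d$ on $[t',u)$ and equals $d$ on $[u,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d(t)>0$, some $s>t$ satisfies $R:=(N-s)/y(s)>(N-t)/y(t)$. Then $s-t<R\,(y(t)-y(s))$, so $r<R\le\Pi$. Also $y(t)-y(s)>y(t)(s-t)/(N-t)$, so $ry(t)<N-t$. This is equivalent to $\tau<N$.

Substituting the definitions gives, for all $s\in[t,N)$,
\begin{equation}\label{eq:phi}
\Phi(s):=s-t-r\bigl(y(t)-y(s)\bigr)=\gamma(s-\tau)+rd(s).
\end{equation}
By the definition of $r$ we have $\Phi\ge0$, and clearly $\Phi(t)=0$. If $t^*<N$, evaluating \eqref{eq:phi} at $t^*$ gives $\tau\le t^*$.

In case (a), let $t'=\tau$ and give the remainder weight $\gamma$ on $[\tau,N)$. In case (b), use the stated weights. There $\tau-t\ge rd(t)\ge r\kappa$, which gives the bound on $t'$. In both cases the remainder has mass $\gamma(N-\tau)$, so the tail of the segment satisfies
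\[
T(s)=N-s-\gamma(N-\tau)=ry(s)-\Phi(s)\qquad\text{for }s\in[t,t'].
\]
On $[\tau,N)$ in case (a), and on $[u,N)$ in case (b), we have $T(s)=(r/\Pi)(N-s)\le ry(s)$. On $[t',u)$ in case (b),
\[
T(s)=\frac r\Pi(N-s)+\gamma(\tau-t')\frac{u-s}{u-t'}
\le ry(s)-r\kappa+\frac{r\kappa}2.
\]
Thus $T\le ry$ with equality at $t$, which is the second property of a step.

In case (a), $d(\tau)=0$, so the remainder is efficient and has profit $\gamma\Pi$. Also $\Phi(\tau)=0$, so $h(t,\tau)=r$. This proves (a).

In case (b), \eqref{eq:phi} gives $\Phi\ge r\kappa/2$ on $[t',u)$ and $\Phi\ge\gamma(u-\tau)>0$ on $[u,N)$. Since $h(t,s)\ge r+\Phi(s)/y(t)$, the infimum that defines $r$ is approached on $(t,t')$. This is the third property of a step. Finally, the tail of the remainder is at most $\gamma(N-s)$, with equality on $[u,N)$. The supremum of $(N-s)/y(s)$ over $[t,u)$ is smaller than $\Pi$. This follows from $d\ge\kappa$ if $\Pi<\infty$, and from $u<N$ if $\Pi=\infty$. So the remainder has profit $\gamma\Pi=\Pi-r$, and the claims about its slack follow.
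\end{proof}

In particular, a step of type (b) leaves the first zero of the slack at the same consumer. We now show that the steps can be chosen so that they do not stall.

\begin{lemma}\label{lem:progress}
Suppose that $r>0$ and $t^*>t$.
\begin{enumerate}
\item[(i)] If $t^*<N$ and $d$ is bounded away from zero on $[t,t^*)$, then finitely many steps lead to an efficient remainder.
\item[(ii)] For any $\bar s\in[t,t^*)$, finitely many steps lead either to an efficient remainder, or to a remainder with positive capacity whose lowest rank exceeds $\bar s$. In the latter case, every step is of type (b) with $u<t^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) let $u=t^*$, and for (ii) fix $u\in(\bar s,t^*)$. Let $\kappa>0$ be a lower bound for $d$ on $[t,u)$. We apply Lemma~\ref{lem:step}(b) with this $u$ and $\kappa$ for as long as the current market has $\tau<u$. After each step we divide all masses by the remainder's weight on $[t',u)$. The ranks in $[t',u]$ can then be kept as they are, $y$ is unchanged on them, and the slack is still at least $\kappa$ on $[t',u)$.

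Let $t_k$, $r_k$, and $\tau_k$ refer to the market before step $k$, after this rescaling. Put
\[
a_k=\tau_k-r_k\kappa/2,\qquad m_k=\tau_k-r_k\kappa/4.
\]
We choose $t_{k+1}$ as follows.
\begin{itemize}
\item If $y(a_k)-y(m_k)\ge\kappa/4$, let $t_{k+1}$ be any regular rank in $[m_k,\tau_k]$.
\item Otherwise, let $t_{k+1}$ minimize $s+r_ky(s)$ over $[a_k,m_k]$. This rank is regular by \eqref{eq:select}.
\end{itemize}
Either way $r_{k+1}>0$. The first rule lowers $y$ by at least $\kappa/4$, so it is used only finitely often.

Suppose that the process never stops. Then $t_k$ increases strictly to a limit $\bar t\le u$. Since $t_{k+1}-t_k\ge r_k\kappa/2$, we have $\sum_kr_k<\infty$. For all large $k$, the second rule applies and $y(t_k)-y(\bar t-)<\kappa/4$. For such $k$, any $s$ with $m_k<s<\bar t$ satisfies
\[
s+r_ky(s)>m_k+r_k\bigl(y(a_k)-\kappa/4\bigr)=a_k+r_ky(a_k).
\]
So $t_{k+1}$ minimizes $s+r_ky(s)$ over all of $[t_{k+1},\bar t)$. That is, $h(t_{k+1},s)\ge r_k$ for $t_{k+1}<s<\bar t$. The next step goes to $t_{k+2}<\bar t$, so the third property of a step gives $r_{k+1}\ge r_k$. The positive sequence $r_k$ is therefore eventually nondecreasing, which contradicts its summability.

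We thus reach a market with $\tau\ge u$. If $\tau=t^*$, which is necessarily so in (i), we finish with Lemma~\ref{lem:step}(a). Otherwise $\bar s<\tau<t^*$. Apply Lemma~\ref{lem:step}(b) once more with a new $u\in(\tau,t^*)$ and a new $\kappa$, and choose a regular $t'>\bar s$ in the permitted interval.
\end{proof}

Now assume \eqref{eq:star}. If the market $F$ is efficient, the segmentation with one segment proves Theorem~\ref{thm:exist}. Otherwise, apply Lemma~\ref{lem:progress}(ii) repeatedly, with targets $\bar s$ that increase to $t^*$ in the original ranks. If we reach an efficient remainder, the theorem follows. If not, we obtain an infinite sequence of steps that exhausts all ranks below $t^*$.

When $\Pi=\infty$ we have $t^*=1$, so this sequence exhausts the market and gives a stable segmentation. It remains to treat $\Pi<\infty$.

\subsection{Maximizing Average Consumer Surplus with Finitely Many Segments}

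Suppose that $\Pi<\infty$ and that the sequence of steps is infinite. We will keep its first few segments and exchange some consumers between them and the remainder, so that Lemma~\ref{lem:progress}(i) applies.

We return to the original ranks $[0,1)$ and the original masses. Let $\pi_k$ be the revenue from segment $k$, and let $\rho_n=\Pi-\sum_{k\le n}\pi_k>0$ be the monopoly profit of the $n$th remainder. By Lemma~\ref{lem:step}(b) and induction, the slack of this remainder is at least $d$. Moreover, there is a rank $u_n<t^*$, above the remainder's lowest rank, such that on $[u_n,1)$
\begin{equation}\label{eq:prop}
\text{segment $k\le n$ has weight $\pi_k/\Pi$ and the remainder has weight $\rho_n/\Pi$.}
\end{equation}

\begin{lemma}\label{lem:exchange}
For some $n$, the consumers with ranks in $(u_n,t^*)$ can be reallocated among the first $n$ segments and the $n$th remainder so that:
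\begin{enumerate}
\item every part keeps its mass and its monopoly profit, and every segment's price remains optimal;
\item the slack of the remainder has a zero, and is bounded away from zero on the ranks it holds below its first zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y^*=(1-t^*)/\Pi$. If $t^*<1$, then $y^*=y(t^*)$. If $t^*=1$, set $y(1)=y^*=0$. For $s<t^*$ we have $y(s)>y^*$, so we can define
\[
\theta=\limsup_{s\uparrow t^*}\frac{t^*-s}{y(s)-y^*}.
\]
If $t^*=1$, the upper semicontinuous function $(1-s)/y(s)$ does not attain its supremum $\Pi$ on $[0,1)$, and so $\theta=\Pi$.

\emph{Case 1: $\theta=0$.} Here $t^*<1$. Take $n=1$, and choose $a\in(u_1,t^*)$ such that
\[
t^*-s\le\pi_1\bigl(y(s)-y^*\bigr)\qquad\text{for }s\in[a,t^*).
\]
Let $b=a+(\rho_1/\Pi)(t^*-a)<t^*$. Give all of $[a,b)$ to the remainder and all of $[b,t^*)$ to the segment. By \eqref{eq:prop}, masses are preserved, and tails change only on $[a,t^*)$. On that interval the segment's tail is at most $\pi_1y^*+t^*-s\le\pi_1y(s)$, so its price remains optimal.

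The remainder has traded higher ranks for lower ones, so its tail does not rise. Its profit is still $\rho_1$, and its slack vanishes at $t^*$. The ranks it holds below $t^*$ lie in $[0,b]$, where $d$ is bounded away from zero.

\emph{Case 2: $\theta>0$.} We first show that $\rho_n\to0$. For $s\in[u_n,t^*)$, the $n$th remainder holds mass $(\rho_n/\Pi)(t^*-s)$ in $[s,t^*)$, and all of it goes to segments $k>n$. The tail of segment $k$ is at most $\pi_ky(s)$ at $s$, and by \eqref{eq:prop} it equals $\pi_ky^*$ at $t^*$. Hence
\[
\frac{\rho_n}{\Pi}(t^*-s)\le\bigl(y(s)-y^*\bigr)\sum_{k>n}\pi_k.
\]
It follows that $\rho_n\theta/\Pi\le\sum_{k>n}\pi_k$, and the right-hand side tends to zero.

Fix $n$ with $\rho:=\rho_n<\theta$. There are ranks $s_0<t^*$ arbitrarily close to $t^*$ with
\[
t^*-s_0>\rho\bigl(y(s_0)-y^*\bigr).
\]
Along these ranks $\Pi y(s_0)\to\Pi y^*=1-t^*<1-u_n$. So we may choose one with $s_0>u_n$ and $\Pi y(s_0)<1-u_n$. Let $b$ minimize $s+\rho y(s)$ over $[s_0,t^*]$. Then
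\begin{equation}\label{eq:b}
b+\rho y(b)\le s_0+\rho y(s_0)<t^*+\rho y^*,
\end{equation}
so $b<t^*$. Define $a$ and $c$ by
\[
a=1-\Pi y(b),\qquad c-b=\frac\rho\Pi(c-a).
\]
We have $a>u_n$ because $y(b)\le y(s_0)$, and $a<b$ because $d(b)>0$. Hence $c>b$. Also, by \eqref{eq:b},
\[
\Bigl(1-\frac\rho\Pi\Bigr)c=b+\rho y(b)-\frac\rho\Pi
<t^*+\rho y^*-\frac\rho\Pi=\Bigl(1-\frac\rho\Pi\Bigr)t^*,
\]
so $c<t^*$.

Give all of $[b,c)$ to the remainder, and divide $[a,b)$ among the first $n$ segments in proportion to their revenues $\pi_k$. By \eqref{eq:prop} and the definition of $c$, masses are preserved, and tails change only on $[a,c)$. Each segment has traded higher ranks for lower ones, so its tail does not rise and its price remains optimal.

On $[a,b]$ the remainder's tail is $(\rho/\Pi)(1-a)=\rho y(b)\le\rho y(s)$. On $[b,c]$ it is $\rho y(b)-(s-b)$, which is at most $\rho y(s)$ by the choice of $b$. So its profit is still $\rho$, and its slack now vanishes at $b$. The ranks it holds below $b$ lie in $[0,a]$, where its slack is unchanged and $d$ is bounded away from zero.
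\end{proof}

The exchange affects only ranks above the lowest rank of the remainder, and it preserves masses. So the first $n$ segments still satisfy \eqref{eq:sat}, and the remainder still has positive capacity. Lemma~\ref{lem:progress}(i) divides the remainder into finitely many segments with total profit $\rho_n$. Together with the first $n$ segments, they form a finite, efficient, and saturated segmentation with profit $\sum_{k\le n}\pi_k+\rho_n=\Pi$. It is stable by Theorem~\ref{thm:char}. This completes the proof of Theorem~\ref{thm:exist}.

\section{Conclusions}\label{sec:conclusion}

In a general single-product market, stability amounts to efficiency, saturation, and a well-ordered set of prices. The third requirement cannot be seen with finitely many values. It forces a positive mass of consumers to pay the lowest value in the market, and \eqref{eq:star} is the condition under which the seller is willing to charge that price to such a group. We have shown that this is the only obstacle to existence. When it is absent and the mean is finite, finitely many segments achieve stability together with the highest possible average consumer surplus.

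Markets that violate \eqref{eq:star} are close to markets that satisfy it. Regular ranks are dense, so removing a suitable, arbitrarily small mass of the lowest-value consumers always leaves a market with a stable segmentation. Our proof gives no quantitative bound on the number of segments, and we have not considered sellers with several products.

\end{document}
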